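\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{assumption*}{Standing Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}

\numberwithin{equation}{section}

\title{A short proof that $L_{2,\Z}\otimes L_{2,\Z}$ does not embed in $L_{2,\Z}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brownlowe and S{\o}rensen proved that the Leavitt algebra $L_{2,\Z}$ contains no $*$-isomorphic copy of its tensor square. We give a short, self-contained proof: such a copy would produce an injective Lipschitz map from the square grid into a binary tree. By a separate argument we also show that $L_{2,R}\otimes L_{2,R}$ does not embed in $L_{2,R}$ for any nonzero commutative ring $R$ with unit, even when the involution is ignored.
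\end{abstract}

\maketitle

\section{Introduction}

By Kirchberg's Embedding Theorem, the Cuntz algebra $\OO_2$ contains a copy of every separable exact $C^*$-algebra. Its algebraic counterpart, the Leavitt algebra $L_{2,R}$, contains the Leavitt path algebra of every countable graph \cite{BSOne}, and it is natural to ask whether it contains $L_{2,R}\otimes L_{2,R}$ as well. Brownlowe and S{\o}rensen showed that there is no unital $*$-algebra embedding when $R=\Z$ \cite[Theorem~4.1]{BS}. Their proof finds a normal form for the unitaries of $L_{2,\Z}$, removes the signs to pass to Thompson's group $V$, applies results from \cite{Brin,BleakSalazar} on the dynamics of commuting elements of $V$, and then restores the signs. The extension to nonunital embeddings \cite[Corollary~6.2]{BS} also uses a description of the projections of $L_{2,\Z}$ from \cite{JS}.

In Section~\ref{sec: integers} we prove both statements without any of these tools. The algebra $L_{2,\Z}$ acts on the free abelian group on the vertices of a binary tree. A $*$-embedding of the tensor square would give an orthonormal family indexed by $\N^2$. Over $\Z$ a unit vector is a vertex up to sign, so we would get a copy of the grid in the tree, with neighbours a bounded distance apart. This is impossible, because arbitrarily many disjoint rows of the grid would have to pass close to a single vertex.

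The ingredients have precedents. The fact that a sum of squares of integers can equal $1$ only trivially is also the starting point of \cite[Lemma~4.3]{BS}. That a grid does not fit into a tree is well known, and follows for instance from the theory of separation profiles \cite{BST}; we include a direct proof. The closest argument we know of is that of Hyde, Skipper and Zaremsky \cite{HSZ}, who prove that the orbit graphs of finitely generated subgroups of $V$ are quasi-isometric to trees, and deduce that a copy of $\Z^2$ in $V$ has no free orbit. Our point is that the tensor square supplies a grid directly, so that neither unitaries nor $V$ need appear. Gardella and Gundelach \cite{GG} have proved a related nonembedding theorem for $L^p$-Cuntz algebras, using groupoids and topological full groups.

Section~\ref{sec: general} is not needed for the theorem of Brownlowe and S{\o}rensen. There we show that commuting elements of $L_{2,R}$ are always algebraically dependent, and hence that $L_{2,R}\otimes L_{2,R}$ never embeds in $L_{2,R}$. For fields this embedding problem is left open in \cite{BS}. It is still listed as open by Bilich, Hazrat and Nam \cite{BHN}, who rule out an embedding of the Weyl algebra in characteristic $0$, and we know of no earlier solution. Our argument adapts an idea of Resco \cite{Resco}, who detected commuting transcendental elements of a division algebra through its global dimension after extending scalars to a field of rational functions.

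\section{Preliminaries on $L_{2,R}$ and the binary tree}\label{sec: prelim}

\begin{assumption*}
The letter $R$ denotes a nonzero commutative ring with unit, and $\N=\{0,1,2,\dots\}$. Homomorphisms of algebras are not assumed to be unital.
\end{assumption*}

\subsection{The algebra}

The unital $R$-algebra $L_{2,R}$ has generators $a,b,a^*,b^*$ and relations
\[
a^*a=b^*b=1=aa^*+bb^*.
\]
These force $a^*b=b^*a=0$. The algebra has an $R$-linear involution exchanging $a$ with $a^*$ and $b$ with $b^*$. Tensor products are over $R$ unless otherwise indicated, and $(x\otimes y)^*=x^*\otimes y^*$.

A \emph{word} is a finite, possibly empty, product of the letters $a$ and $b$. We write $|\gamma|$ for the length of a word $\gamma$, and $P\subseteq L_{2,R}$ for the span of the words. The elements $\alpha\beta^*$, with $\alpha$ and $\beta$ words, span $L_{2,R}$. We have $\sum_{|\gamma|=m}\gamma\gamma^*=1$, and $\beta^*\gamma$ is a word or zero when $|\gamma|\ge|\beta|$. So for each $x\in L_{2,R}$ and all large $m$,
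\begin{equation}\label{eq: expand}
x=\sum_{|\gamma|=m}(x\gamma)\gamma^*,\qquad\text{with every }x\gamma\in P.
\end{equation}

\subsection{A representation}

Let $T$ be the tree with vertex set $\N$ in which each $k\ge1$ is joined to $\lfloor k/2\rfloor$, and let $d$ be its path metric. Every vertex has degree at most $3$. Let $M$ be the free $R$-module with basis $\{e_k:k\in\N\}$, equipped with the bilinear form $\langle e_k,e_l\rangle=\delta_{k,l}$. The formulas
\begin{align*}
ae_k&=e_{2k}, & a^*e_{2k}&=e_k, & a^*e_{2k+1}&=0,\\
be_k&=e_{2k+1}, & b^*e_{2k+1}&=e_k, & b^*e_{2k}&=0
\end{align*}
respect the relations, and so make $M$ an $L_{2,R}$-module. This is the standard representation on infinite paths, restricted to the paths ending in $aaa\cdots$.

\begin{lemma}\label{lem: rep}
Let $x\in L_{2,R}$.
\begin{enumerate}
\item We have $\langle x\xi,\eta\rangle=\langle\xi,x^*\eta\rangle$ for all $\xi,\eta\in M$.
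\item There is $N\ge1$ such that $\langle xe_k,e_l\rangle\ne0$ implies $d(k,l)\le N$.
\item The words are linearly independent, and if $x\ne0$ then $xM\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (1) and (2) hold for the four generators and pass to linear combinations and products. For (3), note that each letter appends a binary digit to the index of a basis vector, so distinct words send $e_1$ to distinct basis vectors. Thus the words are independent, and $ye_1\ne0$ for every nonzero $y\in P$. If $x\ne0$, then \eqref{eq: expand} gives a word $\gamma$ with $0\ne x\gamma\in P$, and so $x\gamma e_1\ne0$.
\end{proof}

\section{Nonembedding over the integers}\label{sec: integers}

The following statement contains \cite[Theorem~4.1 and Corollary~6.2]{BS}.

\begin{theorem}\label{thm: main}
Every $*$-homomorphism $\phi\colon L_{2,\Z}\otimes L_{2,\Z}\to L_{2,\Z}$ is zero. In particular, there is no $*$-algebra embedding of $L_{2,\Z}\otimes L_{2,\Z}$ into $L_{2,\Z}$, unital or not.
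\end{theorem}

The proof needs one observation about trees.

\begin{lemma}\label{lem: grid}
Let $N\ge1$. There is no injective map $f\colon\N^2\to T$ such that, for all $i$ and $j$, both $f(i+1,j)$ and $f(i,j+1)$ are within distance $N$ of $f(i,j)$.
\end{lemma}

\begin{proof}
Suppose $f$ is such a map, and put $n=3^{N+1}$. Every ball of radius $N$ in $T$ has fewer than $n$ vertices. Since $f$ is injective and all balls are finite, there is $m$ with $d(f(0,0),f(m,0))\ge2nN$. Choose a vertex $v$ on the geodesic from $f(0,0)$ to $f(m,0)$ at distance at least $nN$ from both ends. These ends lie in different components of $T\setminus\{v\}$.

Let $0\le j<n$. For every $i$ we have $d(f(i,0),f(i,j))<nN$, so $f(0,j)$ lies in the component of $f(0,0)$, and $f(m,j)$ lies in the component of $f(m,0)$. Joining the consecutive terms of the row
\[
f(0,j),\ f(1,j),\ \dots,\ f(m,j)
\]
by geodesics therefore gives a walk through $v$. Hence some term of this row is within distance $N$ of $v$. The $n$ rows are disjoint, so the ball of radius $N$ about $v$ has at least $n$ vertices, a contradiction.
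\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Since $R=\Z$, the vectors $\xi\in M$ with $\langle\xi,\xi\rangle=1$ are exactly the $\pm e_l$.

Suppose $\phi\ne0$, so that $p=\phi(1\otimes1)$ is a nonzero projection. By Lemma~\ref{lem: rep}(3) there is $k$ with $pe_k\ne0$. The integer vectors $pe_k$ and $(1-p)e_k$ are orthogonal and their sum has length $1$, so $pe_k=e_k$. (If $\phi$ is unital, any $k$ will do.) Put
\[
\xi_{i,j}=\phi(a^ib\otimes a^jb)e_k\qquad(i,j\in\N).
\]
Since $(a^ib)^*(a^{i'}b)=\delta_{i,i'}$, Lemma~\ref{lem: rep}(1) gives
\[
\langle\xi_{i,j},\xi_{i',j'}\rangle=\delta_{i,i'}\delta_{j,j'}\langle e_k,pe_k\rangle=\delta_{i,i'}\delta_{j,j'}.
\]
So $\xi_{i,j}=\pm e_{f(i,j)}$ for an injective map $f\colon\N^2\to T$. Moreover,
\[
\xi_{i+1,j}=\phi(a\otimes1)\xi_{i,j}\qquad\text{and}\qquad\xi_{i,j+1}=\phi(1\otimes a)\xi_{i,j}.
\]
Applying Lemma~\ref{lem: rep}(2) to $\phi(a\otimes1)$ and $\phi(1\otimes a)$, we get an $N$ such that $f(i+1,j)$ and $f(i,j+1)$ are always within distance $N$ of $f(i,j)$. This contradicts Lemma~\ref{lem: grid}.
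\end{proof}

\section{General rings of coefficients}\label{sec: general}

Over other rings a unit vector need not be supported on one vertex, so a different argument is required. The one below uses nothing from Section~\ref{sec: integers}.

\begin{theorem}\label{thm: dependent}
If $x,y\in L_{2,R}$ commute, then $q(x,y)=0$ for some nonzero polynomial $q\in R[w,z]$.
\end{theorem}

For $x$ and $y$ in the canonical copy of $V$ this is \cite[Proposition~3.4]{BS}.

\begin{corollary}\label{cor: general}
No $R$-algebra homomorphism $\phi\colon L_{2,R}\otimes L_{2,R}\to L_{2,R}$ is injective.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: dependent} to $\phi(a\otimes1)$ and $\phi(1\otimes a)$ to get $q=\sum\lambda_{ij}w^iz^j\ne0$. After multiplying by $w$ we may assume that $q$ has no constant term. Then $\phi$ kills $\sum\lambda_{ij}a^i\otimes a^j$. This element is nonzero, since it sends $e_1\otimes e_1\in M\otimes M$ to $\sum\lambda_{ij}e_{2^i}\otimes e_{2^j}\neq 0$.
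\end{proof}

To prove Theorem~\ref{thm: dependent} we use the following known fact, which can be deduced from \cite[Theorem~3.5]{AMP}. We give a direct proof by the Schreier technique of \cite{Lewin,RR}.

\begin{lemma}\label{lem: free}
If $F$ is a field, then every finitely generated right ideal $I$ of $A=L_{2,F}$ is a free right $A$-module.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: rep}(3), $P$ is the free algebra on $a$ and $b$. Order the words first by length and then lexicographically, and let $\ell(p)$ be the largest word occurring in a nonzero $p\in P$. Then $\ell(pp')=\ell(p)\ell(p')$.

By \eqref{eq: expand}, $I$ is generated by finitely many nonzero elements $p_1,\dots,p_r$ of $P$. Suppose $\ell(p_j)=\ell(p_i)\gamma$ for some $i\ne j$ and some word $\gamma$. Subtracting a suitable scalar multiple of $p_i\gamma$ from $p_j$ either lowers $\ell(p_j)$ or gives zero, which we discard. Each word has only finitely many predecessors, so this process stops. We may therefore assume that $\ell(p_i)$ is not an initial segment of $\ell(p_j)$ for $i\ne j$.

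Now suppose $\sum_ip_ix_i=0$ with $x_i\in A$. Choose $m$ so that \eqref{eq: expand} holds for every $x_i$, and let $|\gamma|=m$. In the equation $\sum_ip_i(x_i\gamma)=0$, the terms with $x_i\gamma\ne0$ have distinct largest words $\ell(p_i)\ell(x_i\gamma)$, so there are no such terms. By \eqref{eq: expand}, every $x_i$ is zero. Thus $p_1,\dots,p_r$ is a basis of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: dependent}]
First let $R$ be a field $K$. Write $L=L_{2,K}$, take central indeterminates $w$ and $z$, and put
\[
S=L[w,z]\ \subseteq\ A=L\otimes_KK(w,z)=L_{2,K(w,z)}.
\]
Every element of $A$ is an element of $S$ divided by a nonzero element of $K[w,z]$. The elements $X=w-x$ and $Y=z-y$ commute. We claim that for $f\in A$,
\begin{equation}\label{eq: regular}
Yf=0\implies f=0,\qquad\text{and}\qquad Xf\in YA\implies f\in YA.
\end{equation}
By clearing denominators, it suffices to prove this with $S$ in place of $A$. As $Y$ is monic in $z$, the product $Yf$ has positive degree in $z$ whenever $f\ne0$. This gives the first implication. For the second, divide by $Y$ to write $f=Yh+r$ with $h\in S$ and $r\in L[w]$. Then $Xr=Xf-YXh$ lies in $YS$ and does not involve $z$, so it is zero. Since $X$ is monic in $w$, we get $r=0$, which proves the claim.

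By Lemma~\ref{lem: free}, the right ideal $I=XA+YA$ has a basis. Write its elements as $Xf_i+Yg_i$, and let $\sigma\colon I\to A$ be the right $A$-linear map sending $Xf_i+Yg_i$ to $f_i$. Then $h-X\sigma(h)\in YA$ for all $h\in I$. Taking $h=X$ and $h=Y$ shows that $X(1-\sigma(X))$ and $X\sigma(Y)$ lie in $YA$. So by \eqref{eq: regular} there are $s,t\in A$ with
\[
\sigma(X)=1-Yt\qquad\text{and}\qquad\sigma(Y)=Ys.
\]
Since $XY=YX$, we have $\sigma(X)Y=\sigma(Y)X$, that is, $Y-YtY=YsX$. Cancelling $Y$ on the left gives $1=sX+tY$. Clearing denominators, we find a nonzero $q\in K[w,z]$ with
\[
q\in SX+SY.
\]
Because $x$ and $y$ commute, the linear map $S\to L$ given by $\sum c_{ij}w^iz^j\mapsto\sum c_{ij}x^iy^j$, where $c_{ij}\in L$, vanishes on $SX$ and on $SY$. Hence $q(x,y)=0$.

For general $R$, choose a minimal prime ideal $\mathfrak p$. The maximal ideal $\mathfrak m$ of the localisation $R_{\mathfrak p}$ consists of nilpotent elements, and $K=R_{\mathfrak p}/\mathfrak m$ is the field of fractions of $R/\mathfrak p$. By the field case there is $q\in R[w,z]$, with nonzero image in $K[w,z]$, such that $q(x,y)$ maps to zero in $L_{2,K}$. The image of $q(x,y)$ in $L_{2,R_{\mathfrak p}}=R_{\mathfrak p}\otimes L_{2,R}$ is then a finite linear combination with coefficients in $\mathfrak m$, and so is nilpotent. Thus $\lambda q(x,y)^n=0$ in $L_{2,R}$ for some $n\ge1$ and some $\lambda\in R\setminus\mathfrak p$. The polynomial $\lambda q^n$ is nonzero, because its image in $K[w,z]$ is nonzero.
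\end{proof}

\begin{thebibliography}{99}

\bibitem{AMP}
P.~Ara, M.~A. Moreno, and E.~Pardo.
\newblock Nonstable $K$-theory for graph algebras.
\newblock {\em Algebr. Represent. Theory}, 10(2):157--178, 2007.

\bibitem{BST}
I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar.
\newblock On the separation profile of infinite graphs.
\newblock {\em Groups Geom. Dyn.}, 6(4):639--658, 2012.

\bibitem{BHN}
B.~Bilich, R.~Hazrat, and T.~G. Nam.
\newblock Embedding $K$-algebras into Leavitt algebra $L_K(1,2)$.
\newblock arXiv:2512.09241, 2025.

\bibitem{BleakSalazar}
C.~Bleak and O.~Salazar-D\'{\i}az.
\newblock Free products in R. Thompson's group $V$.
\newblock {\em Trans. Amer. Math. Soc.}, 365(11):5967--5997, 2013.

\bibitem{Brin}
M.~G. Brin.
\newblock Higher dimensional Thompson groups.
\newblock {\em Geom. Dedicata}, 108:163--192, 2004.

\bibitem{BSOne}
N.~Brownlowe and A.~P.~W. S{\o}rensen.
\newblock Leavitt $R$-algebras over countable graphs embed into $L_{2,R}$.
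\newblock arXiv:1503.08705, 2015.

\bibitem{BS}
N.~Brownlowe and A.~P.~W. S{\o}rensen.
\newblock $L_{2,\Z}\otimes L_{2,\Z}$ does not embed in $L_{2,\Z}$.
\newblock arXiv:1603.03618, 2016.

\bibitem{GG}
E.~Gardella and J.~Gundelach.
\newblock Embeddings of $L^p$-operator algebras.
\newblock arXiv:2601.15204, 2026.

\bibitem{HSZ}
J.~Hyde, R.~Skipper, and M.~C.~B. Zaremsky.
\newblock Action graphs, semiconjugacy, and non-embedding in Thompson's group $V$.
\newblock arXiv:2605.20564, 2026.

\bibitem{JS}
R.~Johansen and A.~P.~W. S{\o}rensen.
\newblock The Cuntz splice does not preserve $*$-isomorphism of Leavitt path algebras over $\Z$.
\newblock arXiv:1507.01247, 2015.

\bibitem{Lewin}
J.~Lewin.
\newblock Free modules over free algebras and free group algebras: the Schreier technique.
\newblock {\em Trans. Amer. Math. Soc.}, 145:455--465, 1969.

\bibitem{Resco}
R.~Resco.
\newblock Transcendental division algebras and simple Noetherian rings.
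\newblock {\em Israel J. Math.}, 32:236--256, 1979.

\bibitem{RR}
A.~Rosenmann and S.~Rosset.
\newblock Ideals of finite codimension in free algebras and the fc-localization.
\newblock {\em Pacific J. Math.}, 162(2):351--371, 1994.

\end{thebibliography}

\end{document}
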